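\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\title[The Chalker--Coddington model on a cylinder]
{Polynomial bound for the localization length of the Chalker--Coddington model on the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\begin{abstract}
The Chalker--Coddington network is a standard model of the quantum Hall
transition.  On a cylinder with $2M$ channels its localization length is known
to be finite.  We prove that it is $O(M^7)$ for all non-trivial scattering
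parameters, including the critical one, and we prove dynamical localization on
the same scale.  The proof carries Li's surgery for random mirrors over to a
model with interference.  If a block of length $2M$ conducts, four reflected
copies of a triangle give a polynomial lower bound for returning arcs with
arbitrary endpoints.  These arcs join transmitted waves into reflected ones,
and Parseval's identity takes the place of double counting.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the Chalker--Coddington model~\cite{CC}, a wave travels along the edges of
a directed square lattice, picks up a random phase on each edge, and splits at
each node.  The model is usually studied through the growth of its localization
length on a cylinder as the circumference increases.  Asch, Bourget and
Joye~\cite{ABJ10} proved that this length is finite for each circumference.  We
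show that it grows at most polynomially.

The idea comes from Li's bound for the Lorentz mirror and Manhattan models on
a cylinder~\cite{Li}.  There, a lower bound on crossings is converted by
reflection and gluing into auxiliary paths of polynomial probability.  Two
traversals of a long block are then reconnected along such a path, and double
counting shows that traversals are rare.  A wave has no trajectory to cut, and
different paths can cancel.  We show that the argument survives once paths are
grouped according to the edges they use.

\emph{The network.}
The \emph{nodes} are the points $(x,y)\in\Z^2$ with $x\equiv y\pmod 2$.  From a
node $v$ with odd coordinates, directed edges lead to $v\pm(1,1)$.  From a node
$v$ with even coordinates, they lead to $v\pm(1,-1)$.  Each node has two
incoming and two outgoing edges, and a directed path turns left or right at
every node.  For $M\ge1$, the cylinder $\cC_M$ is obtained by taking $y$ modulo
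$2M$.  We write $x(e)$ for the first coordinate of the midpoint of an edge $e$.

\emph{The dynamics.}
Fix $\alpha,\beta>0$ with $\alpha^2+\beta^2=1$, and put
\[
        \mu=\min(\alpha^2,\beta^2).
\]
If $e'$ starts where $e$ ends, let $s(e',e)=\alpha$ for a left turn and
$s(e',e)=i\beta$ for a right turn.  Otherwise let $s(e',e)=0$.  At each node
these numbers form a unitary $2\times2$ matrix.  Let the phases $z_e$ be
independent and uniform on the unit circle.  The model is the unitary operator
\[
        (U\psi)(e')=z_{e'}\sum_e s(e',e)\psi(e)
\]
on square-summable functions on the edges of $\cC_M$.  Other sign conventions
at the nodes can be absorbed into the phases, and so can the quasi-energy.  The
transition is expected at $\alpha=\beta$.

For integers $p<q$, let $\Lambda_{p,q}$ be the \emph{slab} of nodes of $\cC_M$
with $p<x\le q$.  At each of its ends, $M$ edges enter and $M$ edges leave.
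The equation $U\psi=\psi$ in the slab determines the outgoing amplitudes from
the incoming ones through a unitary scattering matrix
\[
        \begin{pmatrix} r&t'\\ t&r'\end{pmatrix},
\]
where $r$ maps left to left and $t$ maps left to right; see
Section~\ref{sec:paths}.  The \emph{conductance} of $\Lambda_{0,L}$ is
\begin{equation}\label{eq:g}
        g_L=\|t\|_{\HS}^2=\|t'\|_{\HS}^2=M-\|r\|_{\HS}^2 .
\end{equation}
The same equation defines $2M\times2M$ transfer matrices along the axis.  Their
Lyapunov exponents per unit length are $\pm\lambda_1,\ldots,\pm\lambda_M$, with
$\lambda_1\ge\cdots\ge\lambda_M\ge0$.  The \emph{localization length} is
$\xi_M=1/\lambda_M$.

The first result says that a short block which conducts forces long blocks to
be resistive.

\begin{theorem}[Decay of the conductance from crossings]\label{thm:block}
Let $0<\delta\le1$ and suppose that $\E g_{2M}\ge\delta$.  Then, for every
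integer $k\ge1$,
\[
        \E g_{2M(k+1)}\le \frac{16M^6}{\mu^7\delta^4\,k}.
\]
\end{theorem}

The second is a finite-size criterion.  Its threshold $c_0=15^{-4}$ does not
depend on $M$.

\begin{prop}[Low conductance implies localization]\label{prop:low}
Suppose that $L_0\ge2$ is even and $\E g_{L_0}\le c_0$.  Then
\[
        \E\, g_L^{1/4}\le \tfrac15\,3^{-\lfloor L/L_0\rfloor},
        \qquad L\ge L_0 .
\]
\end{prop}

Either Proposition~\ref{prop:low} applies with $L_0=2M$, or
Theorem~\ref{thm:block} applies with $\delta=c_0$ and provides a suitable $L_0$
of order $M^7$.  This gives our main results, which have no crossing
hypothesis.

\begin{cor}[Polynomial localization length]\label{cor:length}
There is a universal constant $C$ such that, for all $M\ge1$ and all
$\alpha,\beta$ as above,
\[
        \xi_M\le C(M/\mu)^7 .
\]
Moreover, for every $L\ge C(M/\mu)^7$,
\[
        \E\, g_L^{1/4}\le \exp\left\{-\frac{L}{C(M/\mu)^7}\right\}.
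\]
\end{cor}

\begin{cor}[Dynamical localization]\label{cor:dyn}
There is a universal constant $C$ such that, for all $M,\alpha,\beta$ and all
edges $e,f$ of $\cC_M$,
\[
        \E\sup_{n\in\Z}\bigl|\langle\delta_f,U^n\delta_e\rangle\bigr|
        \le C\exp\left\{-\frac{|x(e)-x(f)|}{C(M/\mu)^7}\right\}.
\]
\end{cor}

Numerical work indicates that $\xi_M$ is of order $M$ when $\alpha=\beta$ and
stays bounded otherwise~\cite{CC,KOK}.  We do not prove these sharper
statements.  Besides the finiteness of $\xi_M$, the paper~\cite{ABJ10} proves
spectral localization on the cylinder and computes the mean of
$\lambda_1,\ldots,\lambda_M$.  Dynamical localization in the plane is known
for small $\mu$~\cite{ABJ12}.  We know of no earlier polynomial bound on
$\xi_M$ at or near $\alpha=\beta$.  Networks with $SU(2)$ phases reduce to
mirror models~\cite{BCC}, but no such reduction is known for the present model.
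For other quasi-one-dimensional problems, see~\cite{Bourgain} on the Anderson
model on a strip and~\cite{Schenker,Drogin} on random band matrices.

\emph{The role of homogeneity.}
An interface between regions of opposite chirality carries a
current~\cite{ABJ19}.  Two distant interfaces on a cylinder should therefore
carry opposite channels that hardly interact.  A polynomial bound has to use
the symmetries of the network to couple channels that are far apart, and this
is the purpose of the returning arcs below.

The proof is organized as follows.  Section~\ref{sec:paths} writes mean
scattering probabilities as sums of non-negative weights, which can be glued
and reflected.  Section~\ref{sec:arcs} shows that, if a block conducts, any
entrance is joined to any exit on the same side with weight at least
$cM^{-6}$.  The construction develops Li's gluing lemma; triangles were used in
a related way for self-avoiding walk in~\cite{GM,KP}.  In
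Section~\ref{sec:surgery} these arcs reconnect pairs of traversals, so that
each added block lowers $\E g$ by at least $cM^{-6}(\E g)^2$.
Sections~\ref{sec:boot} and~\ref{sec:dyn} adapt standard fractional-moment
arguments~\cite{Aiz,ASFH,HJS}.  We include their proofs to keep track of the
dependence on $M$.

\section{Path sums and gluing}\label{sec:paths}

Let $\Lambda$ be a finite set of nodes, in the plane or on the cylinder.  An
edge is \emph{internal} if both its endpoints lie in $\Lambda$.  It is an
\emph{entrance} if only its head does, and an \emph{exit} if only its tail
does.  There are as many entrances as exits.  The node matrices form a unitary
map
\[
        \begin{pmatrix}A&B\\ B'&D\end{pmatrix}
\]
from amplitudes on (internal edges, entrances) to amplitudes on (internal
edges, exits).  Let $Z$ be the diagonal matrix of the phases of the internal
edges.  The stationary equations are
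\[
        \psi^\circ=Z(A\psi^\circ+B\psi^{\rm in}),\qquad
        \psi^{\rm out}=B'\psi^\circ+D\psi^{\rm in}.
\]
Their solution defines the scattering matrix
\begin{equation}\label{eq:S}
        S_\Lambda(z)=D+B'(1-ZA)^{-1}ZB .
\end{equation}
The inverse exists on the open polydisc $\{|z_e|<1\}$.  It also exists for
almost every choice of phases, because $\det(1-ZA)$ is a polynomial with
constant term $1$.  Unitarity at the nodes gives
\[
        \|\psi^{\rm out}\|^2+\|A\psi^\circ+B\psi^{\rm in}\|^2
        =\|\psi^{\rm in}\|^2+\|\psi^\circ\|^2 .
\]
Thus $S_\Lambda$ is a contraction on the polydisc, and it is almost surely
unitary at the random phases.  This also justifies~\eqref{eq:g}.  We have
omitted the phases of the entrances and exits, which affect none of the norms
below.

A \emph{path} from $a$ to $b$ is a sequence of edges
$\gamma=(e_0,\ldots,e_n)$, with $n\ge1$, $e_0=a$ and $e_n=b$, in which each edge
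starts where the previous one ends.  Edges may be repeated.  The
\emph{amplitude} of $\gamma$ is $\prod_{k=1}^n s(e_k,e_{k-1})$, and its
\emph{trace} is the multiset $\{e_1,\ldots,e_{n-1}\}$.  Let $c_N(a,b)$ be the
sum of the amplitudes of the finitely many paths from $a$ to $b$ with trace
$N$.  If the head of $a$ and the tail of $b$ lie in $\Lambda$, define
\[
        K_\Lambda(a,b)=\sum_N|c_N(a,b)|^2,
\]
where $N$ runs over the finite multisets of internal edges of $\Lambda$.

\begin{lemma}\label{lem:parseval}
For an entrance $a$ and an exit $b$ of $\Lambda$, we have
$K_\Lambda(a,b)=\E|S_\Lambda(b,a)|^2$.  In particular, the sum of
$K_\Lambda(a,b)$ over all exits $b$ is $1$.
\end{lemma}

\begin{proof}
Expanding~\eqref{eq:S} shows that $S_\Lambda(b,a)$ has Taylor series
$\sum_Nc_N(a,b)z^N$.  Let $h=\sum_Nh_Nz^N$ be any bounded holomorphic function
on the polydisc that is also rational.  For $0<u<1$, Parseval's identity gives
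$\E|h(uz)|^2=\sum_Nu^{2|N|}|h_N|^2$.  Letting $u\uparrow1$, we obtain
\begin{equation}\label{eq:parseval}
        \E|h|^2=\sum_N|h_N|^2 .
\end{equation}
Take $h=S_\Lambda(b,a)$.  The last assertion follows from unitarity.
\end{proof}

Call a reflection of the plane \emph{admissible} if its axis is $y=c$ with
$c\in\Z$, or $x+y=c$ or $y-x=c$ with $c$ odd.  A reflection of the first kind
preserves the parity of the nodes and exchanges the two diagonal directions.
The others change the parity of the nodes and preserve each diagonal direction.
So an admissible reflection $\sigma$ maps every edge to the reverse of an edge.
For $e=(v,w)$ we denote this edge by $e^\sigma=(\sigma w,\sigma v)$.

\begin{lemma}[Gluing and reflection]\label{lem:glue}
The weights $K$ have the following properties.
\begin{enumerate}
\item[(i)] If $\Lambda\subset\Lambda'$, then
$K_\Lambda(a,b)\le K_{\Lambda'}(a,b)$.
\item[(ii)] If some path from $a$ to $b$ passes through $n$ nodes, all distinct
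and all in $\Lambda$, then $K_\Lambda(a,b)\ge\mu^n$.
\item[(iii)] If $\Lambda\cap\Lambda'=\varnothing$, the head of $a$ lies in
$\Lambda$, and the tail of $b$ lies in $\Lambda'$, then
\[
        K_{\Lambda\cup\Lambda'}(a,b)\ge\sum_e K_\Lambda(a,e)K_{\Lambda'}(e,b),
\]
where $e$ runs over the edges from $\Lambda$ to $\Lambda'$.
\item[(iv)] In the plane, $K_{\sigma\Lambda}(b^\sigma,a^\sigma)=K_\Lambda(a,b)$
for every admissible $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from the definition.  In (ii), no other path from $a$ to
$b$ has the same trace, so this trace alone contributes at least $\mu^n$.

For (iii), let $N$ and $N'$ be multisets of internal edges of $\Lambda$ and
$\Lambda'$.  A path from $a$ to $b$ with trace $N+\{e\}+N'$ passes from
$\Lambda$ to $\Lambda'$ once and cannot return.  It therefore splits at $e$,
and
\[
        c_{N+\{e\}+N'}(a,b)=c_N(a,e)\,c_{N'}(e,b).
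\]
Different triples $(N,e,N')$ give different traces.  Summing squared moduli
proves (iii).

For (iv), map $(e_0,\ldots,e_n)$ to $(e_n^\sigma,\ldots,e_0^\sigma)$.
Reflection exchanges left and right turns, and reversal exchanges them again.
This bijection thus preserves amplitudes, and it sends paths with equal traces
to paths with equal traces.
\end{proof}

By~\eqref{eq:g} and Lemma~\ref{lem:parseval},
\begin{equation}\label{eq:gK}
        \E g_L=M-\sum_{a,b}K_{\Lambda_{0,L}}(a,b),
\end{equation}
where $a$ and $b$ run over the left entrances and left exits.  Hence, by (i),
$\E g_L$ is non-increasing in $L$.  We shall also use that the translations by
$(2,0)$ and $(0,2)$ preserve the model.

\section{Returning arcs}\label{sec:arcs}

We now turn a lower bound on transmission into a lower bound on reflection
between prescribed edges.  For $\alpha\ne\beta$ the model is chiral, so we
cannot choose the direction in which an arc turns.  On the cylinder this does
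not matter, since the target can be reached by going either way around.

\begin{prop}\label{prop:arcs}
Let $0<\delta\le1$ and suppose that $\E g_{2M}\ge\delta$.  For every left
entrance $a$ and every left exit $b$ of $\Lambda_{0,2M}$,
\[
        K_{\Lambda_{0,2M}}(a,b)\ge\kappa:=\frac{\mu^7\delta^4}{16M^6}.
\]
\end{prop}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw (0,-2)--(2,0)--(0,2)--cycle;
\draw[dashed] (0,0)--(1,-1) (0,0)--(2,0) (0,0)--(1,1);
\draw[thick,->] (-0.3,-0.8)--(0,-0.8) arc (-90:90:0.8)--(-0.3,0.8);
\node[left] at (-0.3,-0.8) {$a$};
\node[left] at (-0.3,0.8) {$b$};
\node at (0.33,-1.2) {\small$\Delta$};
\node at (1.2,-0.3) {\small$\sigma\Delta$};
\node at (1.2,0.3) {\small$\rho\sigma\Delta$};
\node at (0.33,1.2) {\small$\rho\Delta$};
\node[right] at (2,0) {\small$y=j$};
\end{tikzpicture}
\caption{An arc from $a$ to $b$ through four reflected copies of $\Delta$.
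The four triangles fit into one turn of the cylinder.}
\label{fig:arc}
\end{figure}

\begin{proof}
After a vertical translation,
\[
        a=\bigl((0,0),(1,-1)\bigr),\qquad b=\bigl((1,2j+1),(0,2j)\bigr),
        \qquad 0\le j\le M-1 .
\]

\emph{Step 1: nearby edges.}
If $j=M-1$, use the path through the single node $(1,-1)$.  If $j=0$ and
$M\ge2$, use the path through $(1,-1),(2,0),(1,1)$.  If $j=M-2$ and $M\ge3$,
use the path through
\[
        (1,-1),\ (2,0),\ (3,-1),\ (2,-2),\ (3,-3),\ (2,-4),\ (1,-3).
\]
In each case the nodes are distinct on $\cC_M$, and Lemma~\ref{lem:glue}(ii)
gives the bound $\mu^7\ge\kappa$.  We may now assume that $1\le j\le M-3$.

The remaining constructions are made in the plane.  Each uses a set of nodes
with $1\le x\le M$ whose heights differ by at most $2M-2$.  Such a set projects
injectively into $\Lambda_{0,2M}$ and acquires no new internal edges, so the
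projection preserves its weights $K$.

\emph{Step 2: leaving a triangle.}
Put $m=j-M$.  Let $c_+$ be the largest odd integer that is at most $j$, and
$c_-$ the smallest odd integer that is at least $m$.  Then $c_+\ge1$ and
$c_-\le-3$.  Define
\[
        \Delta=\{\text{nodes }(x,y):\ x\ge1,\ x+y<c_+,\ y-x>c_-\}.
\]
This set contains the head of $a$, and it lies in $[1,M]\times[m+2,j-2]$.  Its
exits form three classes:
\begin{itemize}
\item the set $E_0$ of exits whose head has $x=0$;
\item the set $E_+$ of exits that cross $x+y=c_+$, in direction $(1,1)$;
\item the set $E_-$ of exits that cross $y-x=c_-$, in direction $(1,-1)$.
\end{itemize}
Each of $E_\pm$ has at most $M$ elements.  The edges of $E_0$ project to
distinct left exits of $\Lambda_{0,2M}$.  By Lemmas~\ref{lem:parseval}
and~\ref{lem:glue}(i),
\[
        \sum_{e\in E_+\cup E_-}K_\Delta(a,e)
        =1-\sum_{e\in E_0}K_\Delta(a,e)
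        \ge1-\sum_{e\text{ left exit}}K_{\Lambda_{0,2M}}(a,e)
        =\frac{\E g_{2M}}M .
\]
The last equality follows from~\eqref{eq:gK}, since vertical translations act
transitively on the left entrances.  Thus at least one of $E_+,E_-$ has total
weight at least $\delta/(2M)$.

\emph{Step 3: the upward arc.}
Suppose that $E_+$ does.  Let $\sigma$ and $\rho$ be the reflections in
$x+y=c_+$ and in $y=j$, and put $Q=\Delta\cup\sigma\Delta$; see
Figure~\ref{fig:arc}.  The sets $\Delta$ and $\sigma\Delta$ are disjoint.  Every
$e\in E_+$ leads from $\Delta$ to $\sigma\Delta$ and satisfies $e^\sigma=e$.  By
Lemma~\ref{lem:glue}(iii),(iv) and the Cauchy--Schwarz inequality, the edge
$f=a^\sigma$ satisfies
\begin{equation}\label{eq:turn}
        K_Q(a,f)\ge\sum_{e\in E_+}K_\Delta(a,e)^2
        \ge\frac1M\Bigl(\frac\delta{2M}\Bigr)^2=\frac{\delta^2}{4M^3}.
\end{equation}
From $\sigma(x,y)=(c_+-y,c_+-x)$ we get
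\[
        Q\subset[1,M]\times[m+2,c_+-1],\qquad
        f=\bigl((c_++1,c_+-1),(c_+,c_+)\bigr).
\]
Since $a^\rho=b$, part (iv) also gives $K_{\rho Q}(f^\rho,b)=K_Q(a,f)$.

There is a path from $f$ to $f^\rho$ through the nodes of
\[
        I=\begin{cases}
        \{(j,j)\},& c_+=j,\\
        \{(j-1,j-1),\,(j,j),\,(j-1,j+1)\},& c_+=j-1,
        \end{cases}
\]
in the order listed.  The sets $Q$, $I$ and $\rho Q$ occupy disjoint ranges of
heights, and their union lies in $[1,M]\times[j-M+2,j+M-2]$.  Applying
Lemma~\ref{lem:glue}(iii) twice, together with (i) and (ii), we obtain
\begin{equation}\label{eq:arc}
        K_{\Lambda_{0,2M}}(a,b)
        \ge K_Q(a,f)\,K_I(f,f^\rho)\,K_{\rho Q}(f^\rho,b)
        \ge\mu^3\Bigl(\frac{\delta^2}{4M^3}\Bigr)^2\ge\kappa .
\end{equation}

\emph{Step 4: the downward arc.}
If instead $E_-$ has weight at least $\delta/(2M)$, take
$\sigma(x,y)=(y-c_-,x+c_-)$ and let $\rho$ be the reflection in $y=m$.  Now
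\[
        Q=\Delta\cup\sigma\Delta\subset[1,M]\times[c_-+1,j-2],\qquad
        f=a^\sigma=\bigl((-c_--1,c_-+1),(-c_-,c_-)\bigr),
\]
and~\eqref{eq:turn} holds with $E_-$ in place of $E_+$.  Join $f$ to $f^\rho$
through
\[
        I=\begin{cases}
        \{(-m,m)\},& c_-=m,\\
        \{(-m-1,m+1),\,(-m-2,m),\,(-m-1,m-1)\},& c_-=m+1.
        \end{cases}
\]
The sets $Q$, $I$ and $\rho Q$ are disjoint and lie in
$[1,M]\times[m-M+2,m+M-2]$.  Finally, $a^\rho=((1,2m+1),(0,2m))$ projects to
$b$, because $2m=2j-2M$.  So~\eqref{eq:arc} holds in this case too.
\end{proof}

\section{Surgery and the decay of the conductance}\label{sec:surgery}

We join a left--right traversal of a slab to a right--left traversal by an arc
in the next block.  The two traversals lie in the same environment and
interfere with each other, so we keep them together.  What matters is that the
arc and both junctions can be read off from the trace of the resulting
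left--left path.

\begin{lemma}[Reconnecting two traversals]\label{lem:surgery}
Let $L\ge2$ be even, and let $\kappa$ be a non-negative lower bound for
$K_{\Lambda_{0,2M}}(a,b)$ over all left entrances $a$ and left exits $b$.  Then
\[
        \E g_{L+2M}\le\E g_L-\kappa\,\E g_L^2 .
\]
\end{lemma}

\begin{proof}
Put $\Lambda=\Lambda_{0,L}$ and $\Lambda'=\Lambda_{L,L+2M}$, and let $t,t'$ be
the transmission blocks of $S_\Lambda$.  Fix a left entrance $e$ and a left
exit $f$ of $\Lambda$.  In the sum defining $K_{\Lambda\cup\Lambda'}(e,f)$ we
keep two disjoint families of traces.  The first consists of the multisets of
internal edges of $\Lambda$, and it contributes $K_\Lambda(e,f)$.  The second
consists of the multisets
\[
        N+\{a\}+N'+\{b\},
\]
where $N$ is internal to $\Lambda$, $N'$ is internal to $\Lambda'$, the edge
$a$ leads from $\Lambda$ to $\Lambda'$, and $b$ leads from $\Lambda'$ to
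$\Lambda$.  Such a multiset determines $(N,a,N',b)$.

A path from $e$ to $f$ with this trace splits uniquely into a path from $e$ to
$a$ in $\Lambda$, a path from $a$ to $b$ in $\Lambda'$, and a path from $b$ to
$f$ in $\Lambda$.  Hence
\[
        c_{N+\{a\}+N'+\{b\}}(e,f)
        =c_{N'}(a,b)\sum_{N_1+N_2=N}c_{N_1}(e,a)\,c_{N_2}(b,f).
\]
The last sum is the coefficient of $z^N$ in $t(a,e)\,t'(f,b)$.  This function
is rational and is bounded on the polydisc, so~\eqref{eq:parseval} applies to
it.  Summing squared moduli over $N$ and $N'$ gives
\[
        K_{\Lambda\cup\Lambda'}(e,f)\ge K_\Lambda(e,f)
        +\sum_{a,b}K_{\Lambda'}(a,b)\,\E\bigl[|t(a,e)|^2|t'(f,b)|^2\bigr].
\]
Since $L$ is even, $K_{\Lambda'}(a,b)\ge\kappa$.  By~\eqref{eq:g},
\[
        \sum_{e,f,a,b}|t(a,e)|^2|t'(f,b)|^2
        =\|t\|_{\HS}^2\|t'\|_{\HS}^2=g_L^2 .
\]
Summing over $e,f$ and using~\eqref{eq:gK} proves the lemma.
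\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Let $u_k=\E g_{2Mk}$, and take $\kappa$ from Proposition~\ref{prop:arcs}.
Lemma~\ref{lem:surgery} and Jensen's inequality give
\[
        u_{k+1}\le u_k-\kappa u_k^2\le\frac{u_k}{1+\kappa u_k}.
\]
Thus $1/u_{k+1}\ge1/u_k+\kappa$ as long as $u_{k+1}>0$, and therefore
$u_{k+1}\le1/(\kappa k)$.
\end{proof}

\section{Block bootstrap and the localization length}\label{sec:boot}

Two blocks of low conductance can resonate, so we pass to fractional moments.
The next lemma is a form of the weak $L^1$ bound of~\cite[Lemma~3.1]{AENSS};
a version on the disc appears in~\cite{OpenAI}.  Its constant does not depend
on the dimension.  Integrals in $\zeta$ are taken with respect to the uniform
probability measure on the unit circle.

\begin{lemma}\label{lem:weak}
Let $B$ be a square matrix with $\|B\|\le1$.  For every vector $w$ and all
matrices $X,Y$ of compatible sizes,
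\begin{align}
        \int\bigl|\langle w,(1-\zeta B)^{-1}w\rangle\bigr|^{1/2}\,d\zeta
        &\le\sqrt2\,\|w\|,\label{eq:scalar}\\
        \int\bigl\|X(1-\zeta B)^{-1}Y\bigr\|_{\HS}^{1/2}\,d\zeta
        &\le5\,\|X\|_{\HS}^{1/2}\|Y\|_{\HS}^{1/2}.\label{eq:HS}
\end{align}
\end{lemma}

\begin{proof}
For $w\ne0$, the function $h_w(\zeta)=\langle w,(1-\zeta B)^{-1}w\rangle$ has
positive real part in the open disc, and $h_w(0)=\|w\|^2$.  Its principal square
root satisfies $|h_w|^{1/2}\le\sqrt2\operatorname{Re}h_w^{1/2}$.  The mean value
property on smaller circles and Fatou's lemma give~\eqref{eq:scalar}.

For unit vectors $u,v$, polarization gives
$|\langle u,(1-\zeta B)^{-1}v\rangle|\le\frac14\sum_{k=0}^3|h_{u+i^kv}(\zeta)|$.
Also $\sum_k\|u+i^kv\|\le2\sqrt8$.  By~\eqref{eq:scalar} and homogeneity, all
vectors $u,v$ therefore satisfy
\begin{equation}\label{eq:offdiag}
        \int\bigl|\langle u,(1-\zeta B)^{-1}v\rangle\bigr|^{1/2}\,d\zeta
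        \le4\,\|u\|^{1/2}\|v\|^{1/2}.
\end{equation}
Let $\eta,\eta'$ be independent standard complex Gaussian vectors, and put
$\theta=\E|\eta_1|^{1/2}=\Gamma(5/4)>0.9$.  For a fixed matrix $H$, unitary
invariance and the concavity of $x\mapsto x^{1/4}$ give
\[
        \E|\langle\eta,H\eta'\rangle|^{1/2}
        =\theta\,\E\|H\eta'\|^{1/2}\ge\theta^2\|H\|_{\HS}^{1/2}.
\]
Apply this to $H=X(1-\zeta B)^{-1}Y$, integrate in $\zeta$, and
use~\eqref{eq:offdiag} with $u=X^*\eta$ and $v=Y\eta'$.  Since
$\E\|X^*\eta\|^{1/2}\le\|X\|_{\HS}^{1/2}$, and likewise for $Y$, we
obtain~\eqref{eq:HS} with the constant $4/\theta^2<5$.
\end{proof}

Formula~\eqref{eq:S} and its unitarity hold for any finite network of nodes.
In particular, we may cut an internal edge into an exit and an entrance, or
identify an exit with an entrance.  The next lemma holds in this generality.

\begin{lemma}\label{lem:series}
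Join two disjoint finite networks by identifying some exits of each with
entrances of the other.  Let $I$ be a set of remaining entrances of the first
network, $O$ a set of remaining exits of the second, and $J$ the set of new
edges that lead from the first to the second.  Let $t_1$, $t_2$ and $t$ be the
scattering blocks from $I$ to $J$ in the first network, from $J$ to $O$ in the
second, and from $I$ to $O$ in the joined network.  Then
\[
        \E\|t\|_{\HS}^{1/2}\le5\,\E\|t_1\|_{\HS}^{1/2}\,\E\|t_2\|_{\HS}^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $J'$ be the set of new edges in the opposite direction, and let $Z,Z'$ be
the diagonal matrices of phases on $J,J'$.  Let $r_1$ be the block from $J'$ to
$J$ in the first network, and $r_2$ the block from $J$ to $J'$ in the second.
Solving for the amplitudes on $J$ gives, almost surely,
\[
        t=t_2Z(1-r_1Z'r_2Z)^{-1}t_1 .
\]
Replacing $Z$ by $\zeta Z$, with $|\zeta|=1$, does not change the joint law.
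Average over $\zeta$ using~\eqref{eq:HS} with $B=r_1Z'r_2Z$, and use the
independence of $t_1$ and $t_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Let $k=\lfloor L/L_0\rfloor$.  Divide $\Lambda_{0,L}$ into $k$ consecutive
slabs, the first $k-1$ of length $L_0$ and the last of length at least $L_0$.
Each starts at an even coordinate.  Since $\E g_L$ is non-increasing, the
conductance $g$ of each slab satisfies $\E g\le c_0$, and so
$\E g^{1/4}\le1/15$.  Applying Lemma~\ref{lem:series} $k-1$ times gives
$\E g_L^{1/4}\le5^{k-1}15^{-k}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:length}]
If $\E g_{2M}\le c_0$, put $L_0=2M$.  Otherwise put $L_0=2M(k+1)$ with
$k=\lceil16M^6\mu^{-7}c_0^{-5}\rceil$, and apply Theorem~\ref{thm:block} with
$\delta=c_0$.  In both cases $L_0$ is even and
\begin{equation}\label{eq:L0}
        \E g_{L_0}\le c_0,\qquad L_0\le C_1(M/\mu)^7,
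\end{equation}
with $C_1$ universal.  Proposition~\ref{prop:low} now gives the bound on
$\E g_L^{1/4}$.

To bound $\xi_M$, we recall the usual relation between scattering and transfer
matrices.  The transfer matrix $T_L$ maps the right-moving and left-moving
amplitudes at the left end of $\Lambda_{0,L}$ to those at its right end.  It
exists because, for a single column of nodes, $t'$ is $\alpha$ or $i\beta$
times a permutation matrix.  For even $L$ it is a product of $L/2$ independent,
identically distributed bounded matrices.  Conservation of flux places $T_L$ in
$U(M,M)$, so it has a decomposition
\[
        T_L=\begin{pmatrix}V_1&0\\0&V_2\end{pmatrix}
        \begin{pmatrix}\cosh X&\sinh X\\ \sinh X&\cosh X\end{pmatrix}
        \begin{pmatrix}V_3&0\\0&V_4\end{pmatrix},
\]
with unitary $V_i$ and $X=\operatorname{diag}(x_1,\ldots,x_M)$, where
$x_1\ge\cdots\ge x_M\ge0$.  The singular values of $T_L$ are $e^{\pm x_i}$, and
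hence $x_M/L\to\lambda_M$ almost surely.

When no wave enters from the left, the left-moving amplitudes at the two ends
are related by $t'$.  So the lower right block of $T_L$ equals $(t')^{-1}$, up
to diagonal phases.  Therefore
\[
        e^{x_M}\ge\cosh x_M=\|t'\|^{-1}\ge g_L^{-1/2}.
\]
Proposition~\ref{prop:low}, Markov's inequality and the Borel--Cantelli lemma
show that $\limsup L^{-1}\log g_L\le-4/L_0$ almost surely.  Thus
$\lambda_M\ge2/L_0$, and~\eqref{eq:L0} completes the proof.
\end{proof}

\section{Dynamical localization}\label{sec:dyn}

We use the eigenfunction correlator and spectral averaging, as
in~\cite{Aiz,HJS}.

\begin{proof}[Proof of Corollary~\ref{cor:dyn}]
Let $L_0$ be as in~\eqref{eq:L0}.  Exchanging $e$ and $f$ if necessary, assume
that $x(f)\ge x(e)$.  We may also assume that $x(f)-x(e)\ge L_0+3$, since the
quantity to be bounded is at most $1$.  Then there are an even integer $p$ and
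an integer $L\ge x(f)-x(e)-3$ such that both endpoints of $e$ have $x\le p$ and
both endpoints of $f$ have $x>p+L$.

\emph{Step 1: finite volume.}
For large $R$, close the slab $\Lambda_{-R,R}$ by identifying the exits at each
end with the entrances at that end.  This gives a finite unitary matrix.  For
$|n|\le n_0$, its $n$th power has the same $(f,e)$ entry as $U^n$ once $R$ is
large enough in terms of $n_0$.  By monotone convergence in $n_0$, it suffices
to prove a bound for this matrix that is uniform in $R$.  We denote the matrix
by $U$ from now on.

Choose an orthonormal basis with $U\psi_k=\zeta_k^{-1}\psi_k$.  Then
\[
        \sup_{n\in\Z}|\langle\delta_f,U^n\delta_e\rangle|
        \le\mathcal Q:=\sum_k|\psi_k(e)||\psi_k(f)| .
\]

\emph{Step 2: spectral averaging.}
Let $\nu$ be the probability measure that gives mass $|\psi_k(e)|^2$ to
$\zeta_k$.  For $n\ge1$, the moment
$\int\zeta^{-n}d\nu=\langle\delta_e,U^n\delta_e\rangle$ is a polynomial in $z_e$
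without constant term.  The average of $\nu$ over $z_e$ is therefore the uniform
measure.

Let $W$ be $U$ with its $e$th row replaced by zero, and put
$F(\zeta)=\langle\delta_f,(1-\zeta W)^{-1}\delta_e\rangle$.  Neither depends on
$z_e$.  The matrix $1-\zeta W$ is singular for only finitely many $\zeta$, and
by the previous paragraph these points almost surely carry no $\nu$-mass.  The
eigenvalue equation gives $(1-\zeta_kW)\psi_k=\psi_k(e)\delta_e$.  Hence
$\psi_k(f)=\psi_k(e)F(\zeta_k)$ whenever $\psi_k(e)\ne0$.  It follows that
$\mathcal Q=\int|F|\,d\nu$ and $\int|F|^2d\nu\le1$.  H\"older's inequality gives
$\mathcal Q\le(\int|F|^{1/2}d\nu)^{2/3}$.  We now use Jensen's inequality,
average over $z_e$, and note that $\zeta W$ has the same law as $W$ for
$|\zeta|=1$.  This yields
\begin{equation}\label{eq:corr}
        \E\m�athcal Q\le\bigl(\E|F(1)|^{1/2}\bigr)^{2/3}.
\end{equation}

\emph{Step 3: passing through the slab.}
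Cut both $e$ and $f$.  The resulting network has two entrances and two exits.
Let $\tau$ be its scattering amplitude from $e$ to $f$, and $\tau'$ the one from
$f$ to $f$.  Both are independent of $z_f$, and $|\tau'|\le1$.  The vector
$(1-W)^{-1}\delta_e$ equals $1$ at $e$ and solves $U\psi=\psi$ at all other
edges.  Hence
\[
        F(1)=z_f\bigl(\tau+\tau'F(1)\bigr).
\]
Averaging over $z_f$ with~\eqref{eq:scalar} in dimension one, we get
$\E|F(1)|^{1/2}\le\sqrt2\,\E|\tau|^{1/2}$.

The cut network consists of three parts in series: the nodes with $x\le p$, the
slab $\Lambda_{p,p+L}$, and the nodes with $x>p+L$.  The transmission block of
the first part is a column of a unitary matrix restricted to some rows, and that
of the last part is a row restricted to some columns.  Both have
Hilbert--Schmidt norm at most $1$.  Two applications of Lemma~\ref{lem:series},
followed by Proposition~\ref{prop:low}, give
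\[
        \E|\tau|^{1/2}\le25\,\E g_L^{1/4}\le5\cdot3^{-\lfloor L/L_0\rfloor}.
\]
By~\eqref{eq:corr}, $\E\mathcal Q\le4\cdot2^{-\lfloor L/L_0\rfloor}$, uniformly
in $R$.  Since $L\ge x(f)-x(e)-3$ and $L_0\le C_1(M/\mu)^7$, the corollary
follows.
\end{proof}

\end{document}
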